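\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\bigskip}
\newcommand{\rough}{\operatorname{rough}}
\newcommand{\eps}{\varepsilon}

\title{Parallel Algorithms for Integer GCD in $o(n/\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the greatest common divisor (GCD) of two $n$-bit integers is one of the most basic problems for which no fast parallel algorithm is known. With polynomially many processors, the best running time known, even for randomized algorithms, has been the $O(n/\log n)$ bound that Chor and Goldreich published in 1990.

We show that this bound can be beaten. For every fixed $\eps>0$, we give a Las Vegas algorithm that computes the GCD and its B\'ezout coefficients in $O(n\log\log n/\log^2 n)$ time with $n^{1+\eps}$ processors on a CRCW PRAM. We also obtain deterministic, non-uniform circuits of polynomial size and unbounded fan-in whose depth obeys the same bound. The algorithm keeps its operands in a redundant carry-free representation, in which it makes $\Omega(\log^2 n/\log\log n)$ bits of progress in constant time. Its analysis needs no unproved hypothesis.
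\end{abstract}

\section{Introduction}

The \emph{greatest common divisor} of two positive integers, $x$ and $y$, is the largest integer, $\gcd(x,y)$, that divides both. The \emph{extended} GCD problem also asks for integers $\xi$ and $\eta$ with
\[
\xi x+\eta y=\gcd(x,y).
\]
Reducing a fraction, inverting a residue, and solving a linear Diophantine equation in two unknowns all come down to these problems.

Given $x,y<2^n$ in binary, we ask how quickly a CRCW PRAM\footnote{We use the \emph{common} concurrent-read/concurrent-write PRAM~\cite{jaja}, in which processors that write to a cell in the same step must write the same value. Words have $O(\log n)$ bits, and a processor can flip a fair coin in one step. We do not need unit-cost multiplication or division. An EREW PRAM allows no concurrent reads or writes.} with polynomially many processors can solve them. Addition, multiplication, and division all have circuits of logarithmic depth and polynomial size~\cite{bch}. In contrast, it is a well-known open question whether GCD is in NC~\cite{ghr}, and even time $o(n/\log n)$ has been out of reach.

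There is a simple reason why several different algorithms stop at $n/\log n$. They shorten their operands by passing to integer linear combinations. Polynomially many processors can try polynomially many combinations at once, and the pigeonhole principle then promises a saving of only $O(\log n)$ bits. A larger saving is possible if one looks for a combination with many small prime factors and divides them out~\cite{ak,sorenson10}. But this calls for arithmetic on $n$-bit numbers in every round, and a single multiplication already takes $\Omega(\log n/\log\log n)$ time on a CRCW PRAM~\cite{bh}. That cost cancels the gain.

Our approach follows the plan that Goodrich and Eldawy~\cite{ge} used for summing floating-point numbers in parallel. They move the input into a redundant representation in which an exact operation takes constant time, because no carry travels, and they return to standard form only once, at the end. Their representation uses signed digits. We need divisibility tests to be local as well as additions, so we use residues~\cite{garner} modulo far more primes than are needed to determine the operands. In this form we cannot quickly compare two numbers or divide one by the other. Our main task is to show that a large saving can be found without either operation.

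\subsection{Previous Related Results}

Brent and Kung~\cite{bk} gave a systolic GCD algorithm that runs in $O(n)$ time. Kannan, Miller, and Rudolph~\cite{kmr} obtained the first sublinear bound, $O(n\log\log n/\log n)$, on a CRCW PRAM. Chor and Goldreich~\cite{cg} improved it to $O(n/\log n)$, with $n^{1+\eps}$ processors. Sorenson~\cite{sorenson94} and Sedjelmaci~\cite{sedjelmaci} reached the same bound by other methods. We know of no faster algorithm that uses polynomially many processors.

The use of smooth numbers for this problem is due to Adleman and Kompella~\cite{ak}, whose randomized algorithm takes polylogarithmic time but uses $\exp(O(\sqrt{n\log n}))$ processors. The work closest to ours is that of Sorenson~\cite{sorenson10}, who adapted the idea to polynomially many processors. In each round he forms random multiples of one operand modulo the other and removes their small prime factors. This saves $\Omega(\log^2 n/\log\log n)$ bits in $O(\log n)$ time, and gives an $O(n\log\log n/\log n)$-time randomized algorithm on an EREW PRAM with $n^{6+\eps}$ processors. We take from him the idea of searching for a large smooth divisor, and our saving per round is the same as his. His rounds, however, depend on full-length multiplication and division.

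Weber, Trevisan, and Martins~\cite{wtm} compute a GCD in residue form, giving up one modulus in each step. Their algorithm takes $O(n)$ time in the worst case, and $O(n/\log n)$ time under a heuristic model of the average case. Like that algorithm, and like those of Jebelean~\cite{jebelean} and Weber~\cite{weber}, ours uses steps that can introduce spurious common factors.

What is new here is a round that finds a large smooth divisor in constant time, together with a proof that it works for every input. The round uses combinations with short coefficients. The values of these combinations are far from uniformly distributed, so density estimates for smooth numbers do not apply. We replace them with a lattice-counting argument.

\subsection{Our Results}

Let $\eps>0$ be any constant. We prove the following bounds for $n$-bit inputs.
\begin{itemize}
\item
The GCD can be computed in $O(n\log\log n/\log^2 n)$ time with $n^{1+\eps}$ processors on a CRCW PRAM. The answer is always correct, and the time bound holds in expectation and with high probability.\footnote{That is, with probability at least $1-n^{-c}$, for any chosen constant $c$.} This is faster than the algorithm of Chor and Goldreich by a factor of $\log n/\log\log n$, with the same number of processors.
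\item
The extended GCD, and hence a modular inverse, can be computed within the same bounds.
\item
Both problems have deterministic, non-uniform circuits of unbounded fan-in, polynomial size, and depth $O(n\log\log n/\log^2 n)$.
\item
On an EREW PRAM, both problems have Las Vegas algorithms that take $O(n\log\log n/\log n)$ time with $n^{1+\eps}$ processors. This matches Sorenson's time with far fewer processors.
\end{itemize}
These results answer the question of whether $n/\log n$ can be beaten, for randomized PRAMs and for circuits. They do not decide whether GCD is in NC, and we do not obtain a uniform deterministic algorithm.

\section{Our Pair Representation}

We may assume that $\eps\le 1$ is rational, and we set $\delta=\eps/8$. Logarithms are base 2, hidden constants may depend on $\eps$, and $n$ is sufficiently large. Our parameters are
\[
B=\lceil n^{1+4\delta}\rceil,\qquad
T=\lceil n^{\delta}\rceil,\qquad
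t=\left\lfloor\frac{\delta\log n}{4\log\log n}\right\rfloor,\qquad
m=\left\lfloor\frac{B}{t\log B}\right\rfloor,
\]
\[
Y=2^{\lfloor\delta t\log n\rfloor},\qquad
R=\left\lceil\frac{2n}{\log Y}\right\rceil,
\]
and $H$, the least power of two that is at least $30(2B)^{t+1}/Y$. The algorithm will run for $R$ rounds. In each round it tries $2T$ combinations with coefficients below $H$, looking for ones that are divisible by $t$ primes of size about $B$. Note that
\[
\log Y=\Theta(\log^2 n/\log\log n),\qquad \log H=O(\log Y),\qquad R=O(n\log\log n/\log^2 n).
\]

We will use four inequalities:
\begin{equation}\label{eq:par}
\frac m2\ge n^{1+3\delta},\qquad
\left(\frac{m}{4B}\right)^{t}\ge n^{-\delta/2},\qquad
\frac{2H}{B^t}\le Y^{-1/2},\qquad
H\ge (n+1)B.
\end{equation}
The first two hold because $m/(4B)\ge 1/(8t\log B)\ge 1/\log^2 n$ and $(\log n)^{2t}\le n^{\delta/2}$. The third holds because $2H/B^t\le 120\cdot2^{t+1}B/Y=n^{O(1)}/Y$. The last holds because $H\ge B^t/Y\ge n^t$.

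By the prime number theorem, the interval $(B,2B]$ contains at least $B/\log B$ primes. Fix disjoint \emph{groups}, $P_1,\ldots,P_t$, of $m$ such primes each, and let $P$ be their union. Call a positive integer \emph{smooth} if all its prime factors are at most $2B$. For $z\ne0$, let $\rough(z)$ be $|z|$ divided by its largest smooth divisor.

We represent a pair of integers, $(U,V)$, by the residues
\[
(U_p,V_p)=(U\bmod p,\ V\bmod p),\qquad p\in P.
\]
A prime $p\in P$ is \emph{live} if $(U_p,V_p)\neq(0,0)$. For $(U,V)\ne(0,0)$, we write
\[
\Gamma=\gcd(U,V),\qquad (u,v)=(U/\Gamma,\ V/\Gamma),\qquad h=\max\{|u|,|v|\},
\]
and we call $h$ the \emph{height} of the pair. The live primes are those that do not divide $\Gamma$. The quantities $\Gamma$, $u$, $v$, and $h$ appear only in the analysis of a round, and the round does not compute them.

Let $0\le a,b<H$. A \emph{witness} for $(a,b)$ is a product of $t$ live primes, one from each group, that divides $aU+bV$. Given $(a_1,b_1)$ and $(a_2,b_2)$ with witnesses $s_1$ and $s_2$, an \emph{update} replaces $(U,V)$ with
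\begin{equation}\label{eq:update}
\begin{pmatrix}U'\\ V'\end{pmatrix}=
\begin{pmatrix}s_2a_1&s_2b_1\\ s_1a_2&s_1b_2\end{pmatrix}
\begin{pmatrix}U\\ V\end{pmatrix}.
\end{equation}
Rather than dividing each combination by its own witness, we multiply it by the other witness. The integers grow, but their ratio becomes simpler.

\begin{lemma}\label{lem:update}
Let $w_i=a_iu+b_iv$, for $i=1,2$, and suppose that $w_1\ne0$. Then $(U',V')$ is nonzero and has height at most $h/\sqrt Y$. If, in addition, $\gcd(w_1,w_2)$ is smooth, then $\rough(\gcd(U',V'))=\rough(\Gamma)$.
\end{lemma}
\begin{proof}
The witness $s_i$ divides $\Gamma w_i$ and is coprime to $\Gamma$, so it divides $w_i$. Thus
\[
(U',V')=\Gamma s_1s_2\,(w_1/s_1,\ w_2/s_2),
\]
where the last pair is integral and nonzero. Its entries have absolute value at most $2Hh/B^t$, which is at most $h/\sqrt Y$ by~(\ref{eq:par}). The new GCD is $\Gamma s_1s_2\gcd(w_1/s_1,w_2/s_2)$, and $s_1s_2$ is smooth. This proves the second claim.
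\end{proof}

An update multiplies $\max\{|U|,|V|\}$ by at most $2H(2B)^t=Y^{O(1)}$. So there is a constant $C$ such that, starting from $n$-bit inputs, any $R$ or fewer updates leave $|U|,|V|\le 2^{Cn}$. We call a pair \emph{admissible} if it is nonzero, obeys this bound, and has height at most $2^n$. At most $Cn/\log B\le m/2$ primes of $P$ divide the GCD of such a pair. Hence, for an admissible pair, every group contains at least $m/2$ live primes.

An update acts separately on each $(U_p,V_p)$, and no information passes from one prime to another. The numbers involved have only polylogarithmically many bits, and a standard argument shows that they can be handled in constant time. Call an operation \emph{short} if it consists of a constant number of additions, comparisons, divisions with remainder, and products of $\log^{O(1)}n$ factors, all on numbers of $\log^{O(1)}n$ bits. We store such numbers one bit to a cell.

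\begin{lemma}\label{lem:short}
After $n^{o(1)}$ time for preprocessing, a short operation can be performed in $O(1)$ time with $n^{o(1)}$ processors.
\end{lemma}
\begin{proof}
On $N$ input bits, each of the listed operations has circuits of fan-in two and depth $O(\log N)$ that can be constructed in $N^{O(1)}$ time~\cite{bch}. A short operation therefore has a circuit of size $\log^{O(1)}n$ and depth $O(\log\log n)$. Cut this circuit into $O(1)$ slices, each of depth at most $\frac12\log\log n$. A gate is then a function of at most $\sqrt{\log n}$ values from below its slice. In preprocessing, we build its truth table, which has at most $2^{\sqrt{\log n}}$ rows.

To evaluate a slice, assign a processor to every entry of every table. A processor whose entry disagrees with the actual value marks its row, by a concurrent write. The one unmarked row of each table then supplies the value of the gate.
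\end{proof}

\section{Our Constant-Time Reduction Round}

A \emph{round} takes a pair in the above representation and proceeds in four steps.
\begin{enumerate}
\item
Draw two batches of $T$ \emph{trials} each. A trial is a uniformly random point $(a,b)\in\{0,\ldots,H-1\}^2$, and all trials are independent.
\item
For every trial and every $p\in P$, test whether $p$ is live and divides $aU_p+bV_p$. Each test is a short operation.
\item
For every trial and every group, select the first prime that passed, if there is one. A trial \emph{succeeds} if a prime is selected in every group. Select the first successful trial of each batch. Each selection takes $O(1)$ time, since the first 1 among $N$ bits can be found in $O(1)$ time with $O(N)$ processors~\cite{frw}.
\item
If both batches contain a successful trial, multiply the selected primes to get the two witnesses, record the matrix in~(\ref{eq:update}), and apply it to every $(U_p,V_p)$ modulo $p$. These are again short operations. Otherwise, leave the pair unchanged and record the identity matrix.
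\end{enumerate}
By Lemma~\ref{lem:short}, a round takes $O(1)$ time with $T|P|\,n^{o(1)}\le n^{1+5\delta+o(1)}$ processors. Each processor has the same role in every round, so its addresses can be computed in advance.

We must show that trials succeed often enough. A witness is much larger than $H$, so $au+bv$ need not be anywhere near uniform modulo a given witness. For a positive integer $q$, let
\[
\Lambda_q=\{(a,b)\in\mathbb Z^2:\ q\mid au+bv\}.
\]
Since $\gcd(u,v)=1$, the map $(a,b)\mapsto au+bv$ is onto $\mathbb Z/q\mathbb Z$, so $\Lambda_q$ is a lattice of determinant $q$. Say that a nonzero integer vector $(a,b)$ is \emph{tiny} if $|a|,|b|<Y$. Tiny vectors are the only obstacle to an accurate count.

\begin{lemma}\label{lem:lattice}
If $q\le(2B)^{t+1}$ and $\Lambda_q$ contains no tiny vector, then a trial lies in $\Lambda_q$ with probability between $1/(2q)$ and $2/q$.
\end{lemma}
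\begin{proof}
By Lagrange--Gauss reduction, $\Lambda_q$ has a basis $\mathbf e_1,\mathbf e_2$ whose Euclidean lengths satisfy $|\mathbf e_1|\le|\mathbf e_2|$ and $|\mathbf e_1||\mathbf e_2|\le 2q/\sqrt3$. By assumption, $|\mathbf e_1|\ge Y$. So every point of the half-open parallelogram, $F$, spanned by this basis has length at most
\[
2|\mathbf e_2|\le 3q/Y\le H/10.
\]
The translates $\mathbf z+F$, for $\mathbf z\in\Lambda_q$, tile the plane, and each has area $q$. Those with $\mathbf z\in[0,H)^2$ cover a square of side $0.8H$ and are contained in a square of side $1.2H$. Their number is therefore between $0.64H^2/q$ and $1.44H^2/q$.
\end{proof}

The redundancy of our representation enters in the next proof. A nonzero combination has at most $n$ prime factors in $P$, while each group has many more than $n$ live primes. So a tiny vector can spoil very few of the possible witnesses.

\begin{lemma}\label{lem:success}
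If $(U,V)$ is admissible and has height at least $Y$, then a trial succeeds with probability at least $n^{-\delta/2}/8$.
\end{lemma}
\begin{proof}
Let $S$ be the set of all products of $t$ live primes, one from each group. By~(\ref{eq:par}),
\[
|S|\ge(m/2)^t\ge n^{(1+3\delta)t}.
\]
Call $s\in S$ \emph{good} if $\Lambda_s$ contains no tiny vector. We first show that at least half of $S$ is good.

Let $(a,b)$ be tiny. The integer solutions of $au+bv=0$ are the multiples of $(v,-u)$, and none of these is tiny, because $h\ge Y$. Hence
\[
0<|au+bv|\le 2Y\cdot 2^n\le 2^{2n}.
\]
This number has at most $2n/\log B\le n$ prime factors above $B$, so $(a,b)$ lies in $\Lambda_s$ for at most $n^t$ members $s$ of $S$. There are fewer than $4Y^2\le4n^{2\delta t}$ tiny vectors. The number of $s\in S$ that are not good is thus at most $4n^{(1+2\delta)t}\le|S|/2$.

Now let $(a,b)$ be a trial, and put $w=au+bv$. For good $s$, let $E_s$ be the event that the live primes dividing $w$ are exactly the prime factors of $s$. If $p$ is a live prime that does not divide $s$, then $sp\le(2B)^{t+1}$, and $\Lambda_{sp}\subseteq\Lambda_s$ contains no tiny vector. Applying Lemma~\ref{lem:lattice} to $s$ and to each such $sp$, we get
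\[
\Pr[E_s]\ \ge\ \frac1{2s}-\sum_{p\in P}\frac2{sp}
\ \ge\ \frac1s\left(\frac12-\frac{2tm}{B}\right)
\ \ge\ \frac1s\left(\frac12-\frac2{\log B}\right)
\ \ge\ \frac1{4s}.
\]
The events $E_s$ are disjoint, and each of them makes the trial succeed. So the probability of success is at least
\[
\frac{|S|}{2}\cdot\frac1{4(2B)^t}\ \ge\ \frac18\left(\frac m{4B}\right)^t\ \ge\ \frac{n^{-\delta/2}}8 . 
\]
\end{proof}

It remains to control spurious factors. Say that a round is \emph{clean} if, for every trial $(a,b)$ of the first batch and every trial $(a',b')$ of the second, the number $w=au+bv$ is nonzero and its GCD with $w'=a'u+b'v$ is smooth. This condition covers all pairs of trials, so it does not matter which two are selected.

\begin{lemma}\label{lem:clean}
A round that starts from an admissible pair is clean with probability at least $1-3T^2/B$.
\end{lemma}
\begin{proof}
Fix one trial from each batch, and let $\ell$ be a prime. At least one of $u$ and $v$ is invertible modulo $\ell$, say $u$. For each $b$, the values of $a$ with $\ell\mid w$ form one residue class modulo $\ell$. Thus $\Pr[\ell\mid w]$ is at most $2/\ell$ if $\ell\le H$, and at most $1/H$ if $\ell>H$. The same bounds hold for $w'$, and similarly $\Pr[w=0]\le1/H$.

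By independence, the probability that some prime in $(2B,H]$ divides both $w$ and $w'$ is at most $\sum_{\ell>2B}4/\ell^2\le2/B$. For larger primes, condition on a nonzero value of $w$. Since $|w|\le2H\cdot2^n\le2^{2n}$, it has at most $n$ prime factors above $H$, and each of them divides $w'$ with probability at most $1/H$. So this pair of trials violates the condition with probability at most
\[
\frac2B+\frac{n+1}H\le\frac3B,
\]
by~(\ref{eq:par}). A union bound over the $T^2$ pairs finishes the proof.
\end{proof}

\section{Our Fast PRAM Algorithm}\label{sec:main}

Outside the rounds, we can afford ordinary binary arithmetic. A \emph{long} operation is an addition, comparison, multiplication, or division with remainder of $O(n)$-bit integers. It takes $\log^{O(1)}n$ time with $n\log^{O(1)}n$ processors~\cite{ss,rt}. A \emph{bulk} computation is a sequence of $\log^{O(1)}n$ stages, each consisting of $O(B)$ independent long operations. With $n^{1+\eps}$ processors, we can run $n^{\eps}/\log^{O(1)}n$ long operations at a time. A bulk computation therefore takes time
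\[
Bn^{-\eps}\log^{O(1)}n=n^{1-4\delta}\log^{O(1)}n=o(R).
\]

Two examples will be needed. A sum or product of $O(B)$ terms whose partial results have $O(n)$ bits is a bulk computation, by a balanced binary tree. So is finding the largest power of each prime $p\le2B$ that divides a nonzero $O(n)$-bit integer $z$. For this, we form $p,p^2,p^4,\ldots$ until they exceed $|z|$, and then try dividing by them in decreasing order. Together, these two computations give $\rough(z)$.

One \emph{attempt} to compute $\gcd(x,y)$, for $0<x,y<2^n$, goes as follows.
\begin{enumerate}
\item
List the primes up to $2B$, form the groups, and build the tables of Lemma~\ref{lem:short}. Trial division needs $O(B^{3/2})$ independent operations on $O(\log n)$-bit numbers, and the groups are formed by prefix sums. With $n^{1+\eps}$ processors this takes $O(\sqrt n)$ time.
\item
Convert $(U,V)=(x,y)$ to the residue representation. This is a bulk computation.
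\item
Perform $R$ rounds, recording the matrices $M_1,\ldots,M_R$. This takes $O(R)$ time.
\item
Return to binary by computing $M=M_R\cdots M_1$ and $(U,V)^{\mathsf T}=M(x,y)^{\mathsf T}$. All partial products have entries of $O(n)$ bits, so this is a bulk computation. Report failure if $U=V=0$.
\item
Run the extended Euclidean algorithm on $|U|$ and $|V|$, and report failure if it has not stopped after $2\log Y+3$ divisions. Otherwise we have $G=\gcd(U,V)>0$ as an integer combination of $U$ and $V$. Using $M$, we obtain $O(n)$-bit integers $c$ and $d$ with
\begin{equation}\label{eq:G}
cx+dy=G.
\end{equation}
This takes $O(\log Y)$ long operations.
\item
Compute $g_1=\rough(G)$, and report failure unless $g_1$ divides both $x$ and $y$. For each prime $p\le2B$, find the largest power of $p$ that divides both $x$ and $y$, and let $g_0$ be the product of these powers. Output $g_0g_1$. This is a bulk computation.
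\end{enumerate}
The algorithm repeats attempts until one of them produces an output. We can now prove our main result.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, there is a Las Vegas algorithm that computes the GCD of two $n$-bit integers with $n^{1+\eps}$ processors on a common CRCW PRAM, in time $O(n\log\log n/\log^2 n)$, both in expectation and with high probability.
\end{theorem}
\begin{proof}
Every attempt takes $O(R)$ time with $n^{1+\eps}$ processors. Let $g=\gcd(x,y)$.

We first check that any output is correct. By~(\ref{eq:G}), $g$ divides $G$, so $\rough(g)$ divides $g_1$. If the test in Step~6 passes, then $g_1$ divides $g$. As $g_1$ has no prime factor up to $2B$, it follows that $g_1=\rough(g)$. By construction, $g_0=g/\rough(g)$. So the output is $g$.

Next we bound the probability of failure. Call a round \emph{normal} if it is clean and if, in case it starts at height at least $Y$, it performs an update. The initial pair is admissible. By Lemma~\ref{lem:update}, normal rounds keep the pair admissible, never increase its height, and preserve $\rough(\gcd(U,V))$. Condition on any history in which all rounds so far were normal. By Lemmas~\ref{lem:success} and~\ref{lem:clean}, the next round fails to be normal with probability at most
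\[
\frac{3T^2}B+2\left(1-\frac{n^{-\delta/2}}8\right)^{T}=O(n^{-1-2\delta}).
\]
Since $R\le n$, all $R$ rounds are normal with probability $1-O(n^{-2\delta})$.

Suppose that they are. If the final height were at least $Y$, then every round would have performed an update, and Lemma~\ref{lem:update} would bound the final height by $2^nY^{-R/2}\le1$, a contradiction. So the final pair is nonzero and has height less than $Y$. Euclid's algorithm produces the same quotients on $(|U|,|V|)$ as on $(|u|,|v|)$, and its remainders at least halve every two divisions. Thus Step~5 finishes within its limit. Finally, $\rough(G)=\rough(g)$, so the test in Step~6 passes.

An attempt therefore fails with probability $O(n^{-2\delta})$. The expected number of attempts is $O(1)$, and a constant number of attempts reduces the failure probability below any given inverse polynomial.
\end{proof}

\section{Our Extended GCD Algorithm}

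A successful attempt gives us $g=\gcd(x,y)$ and the identity~(\ref{eq:G}). Put $\alpha=x/g$, $\beta=y/g$, and $\sigma=G/g$. Then $\gcd(\alpha,\beta)=1$ and
\[
c\alpha+d\beta=\sigma,
\]
where $\sigma$ has $O(n)$ bits and is smooth, because $\rough(G)=\rough(g)$. If $\sigma=1$, we are done. Otherwise we eliminate $\sigma$ by working modulo its prime factors, all of which are small.
\begin{enumerate}
\item
Find the primes that divide $\sigma$. Let $\rho$ be their product, and let $\mu$ be the product of those that do not divide $\alpha$. Set $z=\alpha+\mu\beta$.
\item
For each prime $p\mid\sigma$, compute the inverse, $c_p$, of $z\rho/p$ modulo $p$, by Fermat's little theorem and repeated squaring. Set $z_0=\sum_{p\mid\sigma}c_p\,\rho/p$.
\item
Compute $z_{j+1}=z_j(2-zz_j)\bmod\sigma$, for $j=0,1,\ldots,k-1$, where $k$ is the least integer with $2^k\ge\log\sigma$ and $k\ge 0$.
\item
Set $\kappa=(zz_k-1)/\sigma$, and output $\xi=z_k-\kappa c$ and $\eta=z_k\mu-\kappa d$.
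\end{enumerate}
All four steps are bulk computations, so they do not affect our time bound.

\begin{theorem}\label{thm:ext}
Integers $\xi$ and $\eta$ with $\xi x+\eta y=\gcd(x,y)$ can be computed within the bounds of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Let $p$ be a prime factor of $\sigma$. If $p\nmid\alpha$, then $p\mid\mu$, so $p\nmid z$. If $p\mid\alpha$, then $p$ divides neither $\mu$ nor $\beta$, and again $p\nmid z$. Hence the inverses in Step~2 exist, and $\rho$ divides $1-zz_0$.

Step~3 gives $1-zz_{j+1}\equiv(1-zz_j)^2\pmod\sigma$. No prime occurs in $\sigma$ with exponent above $\log\sigma$, so $\sigma$ divides $\rho^{2^k}$, and therefore it divides $1-zz_k$. Thus $\kappa$ is an integer, and
\[
\xi\alpha+\eta\beta=z_k(\alpha+\mu\beta)-\kappa(c\alpha+d\beta)=z_kz-\kappa\sigma=1.
\]
Multiplying by $g$ gives the claimed identity.
\end{proof}

When $g=1$, one more division yields $\xi\bmod y$, the inverse of $x$ modulo $y$.

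\section{Circuits and Exclusive-Write Algorithms}

Since failure is always detected, the randomness can be replaced by advice, as in Adleman's argument~\cite{adleman}.

\begin{theorem}
The GCD and extended GCD problems have deterministic, non-uniform circuits of AND, OR, and NOT gates with unbounded fan-in, polynomial size, and depth $O(n\log\log n/\log^2 n)$.
\end{theorem}
\begin{proof}
Fix $\eps=1$ and hard-wire the primes. A round is a circuit of constant depth and polynomial size, because the truth tables of Lemma~\ref{lem:short} and the selections of a first 1 are such circuits. Bulk computations have polylogarithmic depth and polynomial size. So an attempt, followed by the steps of Theorem~\ref{thm:ext}, is a polynomial-size circuit of depth $O(R)$ in the input and the random bits.

For each input, an attempt fails with probability at most $1/2$, so $2n+1$ independent attempts all fail with probability at most $2^{-2n-1}$. There are fewer than $2^{2n}$ inputs. Hence some fixed choice of $2n+1$ random strings includes a successful one for every input. We hard-wire these strings, run the attempts side by side, and select the first output.
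\end{proof}

One step of a common CRCW PRAM with $N$ processors can be simulated in $O(\log N)$ time on an EREW PRAM with $N$ processors~\cite{jaja}. Applying this simulation to Theorems~\ref{thm:main} and~\ref{thm:ext} proves our last result.

\begin{theorem}
For every constant $\eps>0$, the GCD and extended GCD problems have Las Vegas algorithms that use $n^{1+\eps}$ processors on an EREW PRAM and take $O(n\log\log n/\log n)$ time, both in expectation and with high probability.
\end{theorem}

\section{Conclusion}

We have shown that integer GCD and modular inversion can be computed in $O(n\log\log n/\log^2 n)$ randomized parallel time with a nearly linear number of processors. The operands enter a carry-free representation once, pass through a long sequence of exact constant-time updates, and return to binary once. The representation has so many spare moduli that a random combination with short coefficients is reasonably likely to be divisible by many of them, until the problem has become small enough for Euclid's algorithm.

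It remains open whether a uniform deterministic algorithm can run in $o(n/\log n)$ time with polynomially many processors, and whether time $n^{1-\Omega(1)}$ is possible even with randomness.

{\small
\begin{thebibliography}{99}
\bibitem{adleman} L.~M. Adleman. Two theorems on random polynomial time. In \emph{Proc. 19th FOCS}, pages 75--83, 1978.
\bibitem{ak} L.~M. Adleman and K.~Kompella. Using smoothness to achieve parallelism. In \emph{Proc. 20th STOC}, pages 528--538, 1988.
\bibitem{bch} P.~W. Beame, S.~A. Cook, and H.~J. Hoover. Log depth circuits for division and related problems. \emph{SIAM J. Comput.}, 15:994--1003, 1986.
\bibitem{bh} P.~Beame and J.~H{\aa}stad. Optimal bounds for decision problems on the CRCW PRAM. \emph{J. ACM}, 36:643--670, 1989.
\bibitem{bk} R.~P. Brent and H.~T. Kung. A systolic algorithm for integer GCD computation. In \emph{Proc. 7th IEEE Symp. on Computer Arithmetic}, pages 118--125, 1985.
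\bibitem{cg} B.~Chor and O.~Goldreich. An improved parallel algorithm for integer GCD. \emph{Algorithmica}, 5:1--10, 1990.
\bibitem{frw} F.~E. Fich, P.~Ragde, and A.~Wigderson. Relations between concurrent-write models of parallel computation. \emph{SIAM J. Comput.}, 17:606--627, 1988.
\bibitem{garner} H.~L. Garner. The residue number system. \emph{IRE Trans. Electronic Computers}, EC-8:140--147, 1959.
\bibitem{ge} M.~T. Goodrich and A.~Eldawy. Parallel algorithms for summing floating-point numbers. In \emph{Proc. 28th SPAA}, 2016. arXiv:1605.05436.
\bibitem{ghr} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.
\bibitem{jaja} J.~J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem{jebelean} T.~Jebelean. A generalization of the binary GCD algorithm. In \emph{Proc. ISSAC}, pages 111--116, 1993.
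\bibitem{kmr} R.~Kannan, G.~Miller, and L.~Rudolph. Sublinear parallel algorithm for computing the greatest common divisor of two integers. \emph{SIAM J. Comput.}, 16:7--16, 1987.
\bibitem{rt} J.~H. Reif and S.~R. Tate. Optimal size integer division circuits. \emph{SIAM J. Comput.}, 19:912--924, 1990.
\bibitem{ss} A.~Sch\"onhage and V.~Strassen. Schnelle Multiplikation gro{\ss}er Zahlen. \emph{Computing}, 7:281--292, 1971.
\bibitem{sedjelmaci} S.~M. Sedjelmaci. A parallel extended GCD algorithm. \emph{J. Discrete Algorithms}, 6:526--538, 2008.
\bibitem{sorenson94} J.~Sorenson. Two fast GCD algorithms. \emph{J. Algorithms}, 16:110--144, 1994.
\bibitem{sorenson10} J.~P. Sorenson. A randomized sublinear time parallel GCD algorithm for the EREW PRAM. \emph{Inform. Process. Lett.}, 110:198--201, 2010.
\bibitem{weber} K.~Weber. The accelerated integer GCD algorithm. \emph{ACM Trans. Math. Software}, 21:111--122, 1995.
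\bibitem{wtm} K.~Weber, V.~Trevisan, and L.~F. Martins. A modular integer GCD algorithm. \emph{J. Algorithms}, 54:152--167, 2005.
\end{thebibliography}
}

\end{document}
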